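\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{remark}{\sc Remark}

\def\bbR{{\mathbb R}}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\mV{{\mathcal V}}
\def\mL{{\mathcal L}}
\def\mD{{\mathcal D}}
\def\mA{{\mathcal A}}
\def\mN{{\mathcal N}}
\def\E{{\mathcal E}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Vortex sheets with surface tension]
{A short proof of well-posedness for 3D vortex sheets with surface tension and vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
Surface tension suppresses the Kelvin--Helmholtz instability of a vortex sheet at high frequencies. For irrotational flows this leads to local well-posedness, as was shown by Ambrose \cite{Am} in 2D and by Ambrose \& Masmoudi \cite{AmMa} in 3D. For flows with vorticity, Shatah \& Zeng \cite{SZ08} found a priori estimates, and Cheng, Coutand \& Shkoller \cite{CCS} constructed solutions by extending the one-phase theory of \cite{CS}. Their construction smooths the transport velocity, adds a viscosity on the interface, and estimates four families of mixed derivatives at a higher regularity than that of the final result. A second proof, by Shatah \& Zeng \cite{SZ11}, solves an evolution equation for the mean curvature, written with Dirichlet-to-Neumann operators, and then recovers the Euler equations from it. Liu \& Xin \cite{LX} carried this out in bounded domains and with magnetic fields. This paper gives a proof in which one $L^2$ estimate yields both existence and uniqueness.

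Let $\Omega\subset\bbR^3$ be a bounded domain, let $\Omega^+\subset\subset\Omega$ be an open set bounded by a closed surface $\Gamma$, and let $\Omega^-=\Omega\setminus\overline{\Omega^+}$. The phases need not be connected or simply connected. The velocities $u^\pm$ and pressures $p^\pm$ of two fluids with constant densities $\rho^\pm>0$ obey
\begin{subequations}\label{Euler}
\begin{alignat}{2}
\rho^\pm(u^\pm_t+u^\pm\cdot\nabla u^\pm)+\nabla p^\pm&=0&&\qquad\text{in }\Omega^\pm(t)\,,\\
\div u^\pm&=0&&\qquad\text{in }\Omega^\pm(t)\,,\\
[p]&=\sigma H&&\qquad\text{on }\Gamma(t)\,,\\
[u\cdot n]&=0&&\qquad\text{on }\Gamma(t)\,,\\
u^-\cdot n&=0&&\qquad\text{on }\partial\Omega\,,\\
u(0)=u_0\,,\quad\Gamma(0)&=\Gamma\,.&&
\end{alignat}
\end{subequations}
Here $[p]=p^+-p^-$, the unit normal $n$ of $\Gamma(t)$ points out of $\Omega^+(t)$, $H$ is the sum of the principal curvatures, and $\Gamma(t)$ has normal velocity $u^\pm\cdot n$. A surface is of class $H^s$ if it is locally the graph of an $H^s$ function. By a \emph{solution} on $[0,T]$ we mean one with
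\[
u^\pm\in L^\infty(0,T;H^3(\Omega^\pm(t)))\,,\qquad p^\pm\in L^\infty(0,T;H^{2.5}(\Omega^\pm(t)))\,,
\]
for which $\Gamma(t)\subset\Omega$ is, locally in time, the graph over a fixed smooth surface of a function that is Lipschitz in $t$ and bounded in $H^4$.

\begin{theorem}[Main result]\label{main}
Let $\sigma>0$, let $\Gamma$ be of class $H^4$, and let $u_0^\pm\in H^3(\Omega^\pm)$ satisfy {\rm(\ref{Euler}b,d,e)}.
\begin{itemize}
\item[(i)] If $\partial\Omega$ is of class $H^{3.5}$, then \eqref{Euler} has a solution on $[0,T]$ for some $T>0$.
\item[(ii)] If $\partial\Omega$ is of class $H^3$, then any two solutions have the same interface and the same velocity.
\item[(iii)] There is a domain whose boundary is of class $H^s$ for every $s<3.5$, and there are smooth data in it, for which no solution exists on any time interval.
\end{itemize}
\end{theorem}

\begin{remark}
This differs from the main theorem of \cite{CCS}, as stated in the arXiv version, in two respects. First, existence is asserted there for $\partial\Omega$ of class $H^3$. By (iii) that assertion is false as written, and (i) proves it with the smallest Sobolev exponent for which it is true. The obstruction comes from the fixed wall, not from the vortex sheet. Second, uniqueness is stated in \cite{CCS} and \cite{LX} for $u_0^\pm\in H^{4.5}$ and $\Gamma\in H^{5.5}$, whereas (ii) needs no extra regularity.
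\end{remark}

The proof has three ingredients. After a Piola transform in a volume-preserving collar, incompressibility and the kinematic conditions become \emph{linear and independent of time}. We can therefore approximate by confining the interface to finitely many normal modes, with the Euler equations kept exactly in both phases. Finally, the second time derivative of an approximate solution and the difference of two solutions satisfy the same linear system, for which we prove an energy estimate. No tangential energy estimates, no calculus of Dirichlet-to-Neumann operators, and no smoother solutions are needed. The results we quote are standard facts about Sobolev spaces and linear elliptic and transport equations.

Several of these ideas have earlier sources. Estimating time derivatives and recovering space derivatives by elliptic theory is the strategy of \cite{CS,CCS}; see also Schweizer \cite{Sch}. The change of variables is a variant of Hanzawa's \cite{Ha}. The Piola transform and Galerkin bases built from boundary modes are familiar in viscous fluid--structure interaction \cite{LR,BMSS}, and bases orthogonal in two norms were used for the Euler equations by Temam \cite{Te}. The field $W$ in Section \ref{sec:linear} is Alinhac's good unknown \cite{Al}. That the Kelvin--Helmholtz term is a negative quadratic form dominated by the capillary energy is explained in \cite{SZ08}. Uniqueness through an $L^2$ distance modeled on the linearized energy was proved, for one fluid without surface tension, by Ifrim, Pineau, Tataru \& Taylor \cite{IPTT}.

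Section \ref{sec:notation} transfers the problem to a fixed domain, and Section \ref{sec:elliptic} records the elliptic estimates. The approximate problem is defined in Section \ref{sec:N} and solved in Section \ref{sec:exN}. Sections \ref{sec:zero} and \ref{sec:pressure} bound its solution at $t=0$ and express its regularity in terms of time derivatives. The energy estimate is in Section \ref{sec:linear}. Parts (i), (iii) and (ii) of the theorem are proved in Sections \ref{sec:uniform}, \ref{sec:optimal} and \ref{sec:unique}.

\section{Notation}\label{sec:notation}
\subsection{The reference configuration}
Since $\Gamma$ is $C^2$, it can be approximated in $C^2$ by smooth surfaces whose tubular neighborhoods have a fixed width. Let $\Sigma$ be such a surface, with unit normal $\nu$, and let $\Omega_*^\pm$ be the regions into which it divides $\Omega$. Give the point $y+r\nu(y)$ the coordinates $(y,z)$, where $z=\int_0^r\det(I+s\nabla\nu(y))\,ds$. Then
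\[
dx=dS(y)\,dz
\]
on a collar $\{|z|\le\ell\}\subset\Omega$, and the coordinate field $e=\partial_z$ equals $\nu$ on $\Sigma$. We fix $\Sigma$ so close to $\Gamma$ that $\Gamma=\{z=h_0(y)\}$ with $h_0\in H^4(\Sigma)$ and $|h_0|\le\ell/8$.

We write $\|\cdot\|_s$ for the norm of $H^s=H^s(\Omega_*^+)\times H^s(\Omega_*^-)$, $|\cdot|_s$ for the norm of $H^s(\Sigma)$, and $\la\cdot,\cdot\ra$ for the duality on $\Sigma$. Derivatives are taken in each phase separately, and $\int$ is the integral over both phases. Products are estimated with the embeddings
\[
H^{0.5}\subset L^3\,,\qquad H^1\subset L^6\,,\qquad H^2\subset L^\infty\,,
\]
and with the fact that $H^r$ multiplies $H^s$ for $0\le s\le r$, provided $r>1.5$ in the bulk or $r>1$ on $\Sigma$. For the same $r$, smooth functions act on $H^r$ by composition.

Take $\chi\in C_c^\infty(-\ell,\ell)$ with $\chi(0)=1$ and $|\chi'|\le2/\ell$, and set
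\[
Ef=\chi(z)\exp\big(-|z|(1-\Delta_\Sigma)^{1/2}\big)f\,.
\]
An eigenfunction expansion shows that $\|Ef\|_s\le C|f|_{s-0.5}$ for $s\ge0$. \emph{All height functions $h$ below satisfy}
\begin{equation}\label{ball}
|h-h_0|_{3.5}\le\eps\,,
\end{equation}
where $\eps\le1$ is small; it is fixed in Section \ref{sec:pressure}. Define
\[
\Phi(y,z)=\big(y,\,z+\chi(z)h_0(y)+E(h-h_0)(y,z)\big)
\]
in the collar, and let $\Phi$ be the identity elsewhere. This is an $H^4$ diffeomorphism from each $\Omega_*^\pm$ onto the corresponding side of the graph of $h$. The quantities
\[
F=\nabla\Phi\,,\qquad J=\det F\,,\qquad A=JF^{-1}\,,\qquad G=J^{-1}F^TF
\]
and their inverses are bounded in $H^3$. They depend smoothly on the values of $E(h-h_0)$ and its gradient. Primes denote derivatives with respect to $h$. Since $Fe=J\,e\circ\Phi$,
\begin{equation}\label{Phiprime}
\Phi'(h)[k]=F\zeta\,,\qquad \zeta=J^{-1}(Ek)\,e\,.
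\end{equation}

The letter $C_0$ denotes constants that depend only on the data and the collar, and not on $\eps$. A constant $C_K$ may also depend on a number $K$.

\subsection{Admissible fields}
Let
\[
\mV=\Big\{v\in L^2(\Omega;\bbR^3)\ \Big|\ \int v\cdot\nabla\phi=0\ \text{ for all }\phi\in H^1(\Omega)\Big\}\,.
\]
These are the fields that are divergence-free in each phase, are tangent to $\partial\Omega$, and have the same normal trace $\gamma v=v\cdot\nu$ on both sides of $\Sigma$. We have $|\gamma v|_{s-0.5}\le C\|v\|_s$ for $s=0$ and $s\ge1$, and
\begin{equation}\label{green}
\int\nabla q\cdot v=\la[q],\gamma v\ra\qquad\text{for }q\in H^1,\ v\in\mV\,.
\end{equation}
The $L^2$-orthogonal complement of $\mV_0=\ker\gamma$ consists of the gradients $\nabla q$ with $q\in H^1$ in each phase. By the solvability of the Neumann problem, $Y=\gamma\mV$ is the annihilator in $H^{-0.5}(\Sigma)$ of the finite-dimensional space
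\[
Y^\perp=\{[q]\mid q\text{ is locally constant on }\Omega\setminus\Sigma\}\,.
\]
We put $Y^s=Y\cap H^s(\Sigma)$, and we use the $h$-dependent inner product
\[
(v,w)=\int\rho\,Gv\cdot w\,.
\]

\subsection{The equations on the fixed domain}
For a flow with interface $\{z=h(y,t)\}$, set
\[
U=u\circ\Phi\,,\qquad v=AU\,,\qquad b=F^{-1}(U-\Phi_t)=J^{-1}\big(v-(Eh_t)e\big)\,,\qquad D_t=\partial_t+b\cdot\nabla\,.
\]
Then $D_tU=(u_t+u\cdot\nabla u)\circ\Phi$, and Piola's identity gives $\div v=J(\div u)\circ\Phi$. The interface moves with both fluids exactly when $b^\pm\cdot\nu=0$. Thus incompressibility and all the kinematic conditions say that
\begin{equation}\label{kin}
v\in\mV\,,\qquad h_t=\gamma v\,.
\end{equation}
Any pair $(h,v)$ satisfying \eqref{kin} determines $U$ and $b$, and $b$ is tangent to $\Sigma\cup\partial\Omega$. Let $H(h)$ be the curvature of the graph, as a function on $\Sigma$. By \eqref{green}, equations (\ref{Euler}a,c) give
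\begin{equation}\label{weak}
\int\rho\,F^TD_tU\cdot w+\sigma\la H(h),\gamma w\ra=0\qquad\text{for all }w\in\mV\,.
\end{equation}
Conversely, \eqref{weak} for $w\in\mV_0$ gives $\rho F^TD_tU=-\nabla q$, and then \eqref{weak} gives $[q]-\sigma H\in Y^\perp$. After adding a locally constant function to $q$, we obtain (\ref{Euler}a,c) with $p=q\circ\Phi^{-1}$. So \eqref{Euler} is equivalent to \eqref{kin}--\eqref{weak}, with $h(0)=h_0$ and $v(0)=v_0:=A(h_0)\,u_0\circ\Phi(h_0)$.

We use two forms of the acceleration. The first is
\begin{equation}\label{B}
F^TD_tU=Gv_t+B\,,\qquad B=F^T\big((A^{-1})_tv+b\cdot\nabla U\big)\,.
\end{equation}
The second follows from $Gv=F^TU$ and $Fb=U-\Phi_t$:
\begin{equation}\label{bern}
F^TD_tU=(Gv)_t+\omega\times b+\nabla\beta\,,\qquad\omega=\curl(Gv)\,,\quad\beta=\tfrac12|U|^2-U\cdot\Phi_t\,.
\end{equation}

\subsection{Transport}
Define
\[
\mL_bw=b\cdot\nabla w-w\cdot\nabla b+(\div b)w\,,\qquad\mD=\partial_t+\mL_b\,,
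\]
so that $\mL_bw=\curl(w\times b)$ when $\div w=0$. Taking the curl of \eqref{bern} shows that $\mD\omega=0$ whenever $F^TD_tU$ is a gradient.

If $b\in L^\infty(0,\tau;H^3)$ is tangent to $\Sigma\cup\partial\Omega$ and $\omega(0)\in H^2$ is divergence-free, then $\mD\omega=0$ has a unique solution in $C([0,\tau];H^2)$. It is divergence-free, and
\begin{equation}\label{transport}
\|\omega(t)\|_2\le C\|\omega(0)\|_2\exp\Big(C\int_0^t\|b\|_3\Big)\,.
\end{equation}
This is the usual result in $\bbR^3$ \cite[Ch.~3]{BCD}, applied to extensions from each phase; the flow of $b$ preserves the phases.

\subsection{The mean curvature}
The area of the graph is $\mA(h)=\int_\Sigma{\mathsf a}(y,h,\nabla h)\,dS$, where ${\mathsf a}$ is the Euclidean length of the covector $dz-dh$. The function ${\mathsf a}$ is smooth, and its Hessian $a(h)$ in the last argument is positive definite. Because $dx=dS\,dz$, the first variation formula reads $\mA'(h)[f]=\la H(h),f\ra$. Hence
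\[
H(h)=-a(h):\nabla^2h+\text{a smooth function of }(y,h,\nabla h)\,,
\]
and $\la H'(h)k,f\ra=\mA''(h)[k,f]$ is a symmetric form with
\begin{equation}\label{garding}
C_0^{-1}|k|_1^2-C_0|k|_0^2\le\mA''(h)[k,k]\le C_0|k|_1^2\,.
\end{equation}
Let $L=1-\div_\Sigma(a(h_0)\nabla\,\cdot\,)$. Since $|a(h)-a(h_0)|_2\le C_0\eps$, the product rules give
\begin{equation}\label{freeze}
\begin{aligned}
|H(h)-L(h-h_0)|_2&\le C_0\eps|h-h_0|_4+C_0\,,\\
|H'(h)f-Lf|_{0.5}&\le C_0\eps|f|_{2.5}+C_0|f|_{1.5}\,.
\end{aligned}
\end{equation}

\section{Elliptic estimates}\label{sec:elliptic}
Let $s_*=3$ if $\partial\Omega$ is of class $H^{3.5}$, and $s_*=2$ if it is only of class $H^3$. Each estimate below includes the statement that the left side is finite whenever the right side is.

\begin{lemma}\label{ell}
Let $v\in\mV$.
\begin{itemize}
\item[(a)] For $1\le s\le s_*$, \ $\|v\|_s\le C_0\big(\|\curl(Gv)\|_{s-1}+|\gamma v|_{s-0.5}+\|v\|_0\big)$.
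\item[(b)] If $(v,w)=\int\varphi\cdot w+\la g,\gamma w\ra$ for all $w\in\mV$, then $\|v\|_s\le C_0(\|\varphi\|_s+|g|_{s+0.5})$ for $0\le s\le s_*$.
\end{itemize}
Moreover, $|f|_{s+2}\le C_0|Lf|_s$ for $f\in H^1(\Sigma)$ and $-1\le s\le2$.
\end{lemma}

\begin{proof}
Write $\partial\Omega$ as a graph over a nearby smooth surface and extend the height function inward with a gain of half a derivative. This gives a diffeomorphism from a smooth domain onto $\Omega$, of class $H^4$ (or $H^{3.5}$), equal to the identity near the collar. Its Piola transform preserves the form of (a) and (b). We may therefore assume that $\partial\Omega$ is smooth and $G\in H^r$, with $r=3$ (or $r=2.5$).

Let $\mathcal O$ be $\Omega_*^+$, $\Omega_*^-$ or $\Omega$, let $c\in H^r$ be a uniformly positive symmetric matrix, and let $\psi\in H^1(\mathcal O)$. The regularity theorem for Neumann and transmission problems states that
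\begin{equation}\label{scalar}
\int_{\mathcal O}(c\nabla\psi-\varphi)\cdot\nabla\phi=0\quad\forall\phi\in H^1(\mathcal O)\qquad\Longrightarrow\qquad\|\nabla\psi\|_s\le C\|\varphi\|_s\,.
\end{equation}
For piecewise smooth $c$ this is classical \cite[Ch.~4]{McL}. For integer $s$, the proof takes $s$ tangential derivatives in a chart and reads the normal derivatives from the equation. When $1\le s\le s_*$, the terms with a derivative on $c$ are bounded in $L^2$ by $C\|c\|_r\|\nabla\psi\|_{s-0.5}$ and are absorbed by interpolation. So the constant depends only on $\|c\|_r$ and the ellipticity. Approximating $c$ and interpolating in $s$ gives \eqref{scalar} for $c\in H^r$ and $0\le s\le s_*$. The same argument on $\Sigma$, where $a(h_0)\in H^3(\Sigma)$, proves the estimate for $L$.

For (b), absorb $g$ into $\varphi$ by applying \eqref{green} with $q=Eg$ in $\Omega_*^+$ and $q=0$ in $\Omega_*^-$. Then $\rho Gv=\varphi+\nabla\psi$ with $\psi\in H^1(\Omega)$. Since $v\in\mV$, \eqref{scalar} applies with $c=(\rho G)^{-1}$.

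For (a), the Poincar\'e lemma on a bounded smooth domain \cite{CM} gives, in each phase, $Gv=m+\nabla\psi$ with $\|m\|_s\le C(\|\curl(Gv)\|_{s-1}+\|Gv\|_0)$. The Neumann problem for the Laplacian gives $v_1\in\mV$ with $\gamma v_1=\gamma v$ and $\|v_1\|_s\le C|\gamma v|_{s-0.5}$. Since $G^{-1}(m+\nabla\psi)-v_1\in\mV_0$, \eqref{scalar} applies in each phase with $c=G^{-1}$.
\end{proof}

For $f\in Y$, let $R_hf\in\mV$ be the field of least norm $(\cdot,\cdot)^{1/2}$ with normal trace $f$. It is orthogonal to $\mV_0$, so $GR_hf$ is a gradient in each phase, and
\begin{equation}\label{lift}
\|R_hf\|_s\le C_0|f|_{s-0.5}\qquad\text{for }s=0\text{ and }1\le s\le s_*\,.
\end{equation}

\section{The approximate $N$-problem}\label{sec:N}
In Sections \ref{sec:N}--\ref{sec:pressure} and \ref{sec:uniform}, $\partial\Omega$ is of class $H^{3.5}$. In this section $(\cdot,\cdot)$, $G$ and $R=R_{h_0}$ are taken at $h=h_0$. We use the normal modes of the initial configuration, with $L$ as the restoring force and the two fluids as the mass.

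\begin{lemma}\label{basis}
There are finite-dimensional spaces $X_1\subset X_2\subset\dots\subset Y^4$ with the following properties, uniformly in $N$.
\begin{itemize}
\item[(a)] The orthogonal projections $\Pi_N$ of $\mV$ onto $\mV_N=\{v\in\mV\mid\gamma v\in X_N\}$ converge strongly to the identity, and $\|\Pi_Nv\|_s\le C_0\|v\|_s$ for $s=1.5$ and $s=3$.
\item[(b)] If $k\in X_N$ and $\la Lk-g,f\ra=0$ for all $f\in X_N$, then $|k|_{s+2}\le C_0|g|_s$ for $s=0.5$ and $s=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s\in\{0.5,2\}$. For $g\in H^s(\Sigma)$, define ${\mathsf S}g\in Y^1$ by $\la L{\mathsf S}g-g,f\ra=0$ for all $f\in Y^1$. Then $L{\mathsf S}g-g\in Y^\perp$, a finite-dimensional space of smooth functions, so $|{\mathsf S}g|_{s+2}\le C_0|g|_s$.

Give $Y$ the equivalent inner product $m(k,f)=(Rk,Rf)$. Writing $\rho GRk=\nabla\psi$, we have $m(k,f)=\la[\psi],f\ra$. Put ${\mathsf T}k={\mathsf S}[\psi]$, so that
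\begin{equation}\label{T}
\la L{\mathsf T}k,f\ra=m(k,f)\qquad\text{for all }f\in Y^1\,.
\end{equation}
By \eqref{lift}, ${\mathsf T}:Y^{s-1}\to Y^{s+2}$ is bounded, and it is injective by \eqref{T}. It is also onto. Indeed, given $k'\in Y^{s+2}$, Lemma \ref{ell}(b) with $\varphi=0$ and $g=Lk'$ yields a field $v\in H^{s-0.5}$ orthogonal to $\mV_0$, and then ${\mathsf T}\gamma v=k'$. Thus ${\mathsf T}$ is an isomorphism from $Y$ onto $Y^{2.5}$ and from $Y^1$ onto $Y^4$.

By \eqref{T}, ${\mathsf T}$ is a compact, symmetric and positive operator on $(Y,m)$. It therefore has an orthonormal basis of eigenfunctions, and these lie in $Y^4$. Let $X_N$ be the span of the first $N$, and let $P_N$ be the $m$-orthogonal projection onto $X_N$. By \eqref{T}, $P_N$ is also orthogonal for $\la L\cdot,\cdot\ra$, so it is uniformly bounded on $Y$ and on $Y^1$. It commutes with ${\mathsf T}$, so it is also uniformly bounded on $Y^{2.5}$ and on $Y^4$. Now (a) follows from $\Pi_Nv=v-R(1-P_N)\gamma v$, and (b) from $k=P_N{\mathsf S}g$.
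\end{proof}

The \emph{$N$-problem} is
\begin{subequations}\label{Nprob}
\begin{gather}
v\in\mV_N\,,\qquad h_t=\gamma v\,,\\
\int\rho\,F^TD_tU\cdot w+\sigma\la H(h),\gamma w\ra=0\qquad\text{for all }w\in\mV_N\,,\\
h(0)=h_0\,,\qquad v(0)=\Pi_Nv_0\,.
\end{gather}
\end{subequations}
Since $\mV_0\subset\mV_N$, the Euler equations hold exactly in each phase, and in particular $\mD\omega=0$. Only the condition on the pressure jump is projected.

\section{Existence of solutions for the $N$-problem}\label{sec:exN}
Constants in this section may depend on $N$. All norms on $X_N$ are equivalent, so the classical iteration on the vorticity applies.

\begin{lemma}\label{local}
Let $h_*\in h_0+X_N$ with $|h_*-h_0|_{3.5}\le\eps/2$, and let $v_*\in\mV_N\cap H^3$. Then {\rm(\ref{Nprob}a,b)} has a solution with data $(h_*,v_*)$ and $v\in C([0,\tau];H^3)$, where $\tau>0$ depends only on $N$ and an upper bound for $\|v_*\|_3$. Every solution with $v\in C([0,\tau];H^3)$ satisfies $v\in C^j([0,\tau];H^{3-j})$ for $j=1,2,3$.
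\end{lemma}

\begin{proof}
Consider the complete metric space of those $\tilde v\in C([0,\tau];\mV_N\cap H^1)$ with $\sup_t\|\tilde v\|_3\le M$, with the distance $\sup_t\|\cdot\|_1$. Given $\tilde v$, let $\tilde h=h_*+\int_0^t\gamma\tilde v$, which satisfies \eqref{ball} for small $\tau$, and form $\tilde G$, $\tilde b$ and $\tilde\beta$ from $(\tilde h,\tilde v)$. Solve $\omega_t+\mL_{\tilde b}\,\omega=0$ with $\omega(0)=\curl(G_*v_*)$, where $G_*=G(h_*)$. Then define $v(t)\in\mV_N$ by the Riesz theorem:
\begin{equation}\label{riesz}
\int\rho\,\tilde Gv\cdot w=\int\rho\,G_*v_*\cdot w-\int_0^t\Big(\int\rho\,(\omega\times\tilde b)\cdot w+\la[\rho\tilde\beta]+\sigma H(\tilde h),\gamma w\ra\Big)dt'
\end{equation}
for all $w\in\mV_N$. Taking for $w$ the curl of a test function supported in one phase gives $\curl(\tilde Gv)=\omega$. Lemma \ref{ell}(a) and \eqref{transport} now show that $v\in C([0,\tau];H^3)$ and
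\[
\|v\|_3\le C(\|\omega\|_2+\|v\|_0)\le Ce^{C_M\tau}\|v_*\|_3+C_M\tau\,.
\]
This is at most $M$ if we choose $M$ large and then $\tau$ small.

Take two inputs at distance $d$, and denote differences by $\delta$. Then
\[
\|\delta\tilde b\|_1+|\delta[\rho\tilde\beta]|_0\le C_Md\,,\qquad|\delta\tilde h|_4+\|\delta\tilde G\|_3\le C_M\tau d\,.
\]
Since $\|\mL_{\delta\tilde b}\,\omega\|_0\le C\|\delta\tilde b\|_1\|\omega\|_2$, the $L^2$ estimate for the transport equation gives $\|\delta\omega\|_0\le C_M\tau d$. Then \eqref{riesz} gives $\|\delta v\|_0\le C_M\tau d$, and Lemma \ref{ell}(a) gives $\|\delta v\|_1\le C_M\tau d$. For small $\tau$ the map $\tilde v\mapsto v$ is thus a contraction. By \eqref{bern} and \eqref{green}, its fixed point solves (\ref{Nprob}a,b).

For the last claim, suppose that $v\in C^i(H^{3-i})$ for all $i\le j$, where $j\le2$. Then $\omega\times b\in C^j(H^{2-j})$, and \eqref{riesz} without tildes gives $v\in C^{j+1}(L^2)$. If $j\le1$, then $\omega_t=-\curl(\omega\times b)$ gives $\omega\in C^{j+1}(H^{1-j})$, and Lemma \ref{ell}(a) improves this to $v\in C^{j+1}(H^{2-j})$.
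\end{proof}

\section{Estimates at time $t=0$}\label{sec:zero}
From now on no constant depends on $N$. For a solution of \eqref{Nprob}, consider the continuous function
\[
\mN(t)=|h|_4+\|v\|_3+\|v_t\|_{1.5}+\|v_{tt}\|_0\,.
\]
We first bound the term $B$ in \eqref{B}. If $\|v\|_{2.5}\le M$, then $|h_t|_2\le C_M$, so $U$ and $b$ are bounded in $H^{2.5}$, and $F_t$, $A_t$, $G_t$ in $H^{1.5}$. If also $\|v_t\|_1\le M$, then $|h_{tt}|_{0.5}\le C_M$, so $U_t$ and $b_t$ are bounded in $H^1$, and $(A^{-1})_{tt}$ in $L^2$. Hence
\begin{equation}\label{Best}
\begin{alignedat}{2}
\|B\|_{1.5}&\le C_M&&\qquad\text{if }\|v\|_{2.5}\le M\,,\\
\|G_tv_t+B_t\|_0&\le C_M&&\qquad\text{if }\|v\|_{2.5}+\|v_t\|_1\le M\,.
\end{alignedat}
\end{equation}

\begin{lemma}\label{zero}
$\mN(0)\le C_0$.
\end{lemma}

\begin{proof}
Lemma \ref{basis}(a) bounds $\|v(0)\|_3$. By \eqref{B}, $v_t(0)=\Pi_Nv_1$, where $v_1\in\mV$ solves
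\[
(v_1,w)=-\int\rho B(0)\cdot w-\sigma\la H(h_0),\gamma w\ra\qquad\text{for all }w\in\mV\,.
\]
Lemmas \ref{ell}(b) and \ref{basis}(a) give $\|v_t(0)\|_{1.5}\le C_0$. Finally, differentiate (\ref{Nprob}b) in time and take $w=v_{tt}$. At $t=0$ this gives
\[
\|v_{tt}\|_0\le C_0\big(\|G_tv_t+B_t\|_0+|H'(h_0)h_t|_{0.5}\big)\le C_0\,.\qedhere
\]
\end{proof}

\section{Pressure estimates}\label{sec:pressure}
\begin{lemma}\label{recover}
If $\eps$ is small enough, depending only on the data, then a solution of \eqref{Nprob} satisfies
\[
\mN\le C_M\big(1+\|v_{tt}\|_0+|h_{tt}|_1+\|\omega\|_2\big)
\]
at every time at which $\|v\|_{2.5}+\|v_t\|_1\le M$.
\end{lemma}

\begin{proof}
We have $\rho(Gv_t+B)=-\nabla q$, where we take $q$ with mean zero on each component of $\Omega\setminus\Sigma$. Thus $\curl(Gv_t)=-\curl B$, and Lemma \ref{ell}(a) and \eqref{Best} give
\[
\|v_t\|_{1.5}\le C_M(1+|h_{tt}|_1)\,.
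\]
By \eqref{Best} and the Poincar\'e and trace inequalities,
\[
|[q]|_2\le C_M(1+\|v_t\|_{1.5})\,,\qquad|[q_t]|_{0.5}\le C_M(1+\|v_{tt}\|_0)\,.
\]
By (\ref{Nprob}b), the function $\sigma H(h)-[q]$ annihilates $X_N$, and so does its time derivative. Apply Lemma \ref{basis}(b) to $k=h-h_0$ and to $k=h_t$, using \eqref{freeze}:
\begin{align*}
|h-h_0|_4&\le C_0\eps|h-h_0|_4+C_0(1+|[q]|_2)\,,\\
|h_t|_{2.5}&\le C_0\eps|h_t|_{2.5}+C_0(|h_t|_{1.5}+|[q_t]|_{0.5})\,.
\end{align*}
We fix $\eps$ so that $C_0\eps\le1/2$ here and absorb the first terms. It remains to note that $\|v\|_3\le C_0(\|\omega\|_2+|h_t|_{2.5}+\|v\|_0)$, by Lemma \ref{ell}(a).
\end{proof}

\section{The energy estimate for the linearized problem}\label{sec:linear}
In this section $\partial\Omega$ need only be of class $H^3$. Let $(h,v)$ satisfy \eqref{ball} and \eqref{kin} on $[0,\tau]$, with $\|v\|_3+\|v_t\|_{1.5}\le K$. Then $|h_t|_{2.5}+|h_{tt}|_1\le C_K$, and so
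\begin{equation}\label{coef}
\|(U,b)\|_3+\|(U_t,b_t)\|_{1.5}+\|(F_t,A_t,G_t,J_t)\|_2+\|(F_{tt},A_{tt})\|_{0.5}\le C_K\,.
\end{equation}
Let $(\tilde h,\tilde v)$ be a second such pair, possibly the same one, and put
\[
Q=\int_0^1\mA''\big(\tilde h+s(h-\tilde h)\big)\,ds\,.
\]
This symmetric form satisfies \eqref{garding}. Since $\nabla h_t$ and $\nabla\tilde h_t$ are bounded, $|Q_t(k,k)|\le C_K|k|_1^2$.

In the next lemma, $k$, $V$ and $Z$ play the role of variations of $h$, $v$ and $U$.

\begin{lemma}\label{energy}
Let $V,Z\in L^\infty(0,\tau;H^1)\cap W^{1,\infty}(0,\tau;L^2)$ and $k\in W^{1,\infty}(0,\tau;Y^{1.5})$, with $V\in\mV$ and $k_t=\gamma V$. Suppose that, for some function $\lambda(t)$,
\begin{gather}
V=AZ+A'(h)[k]\,U+r\,,\qquad\|r\|_0+\|D_tr\|_0\le\lambda\,,\label{lin1}\\
\Big|\int\rho\,F^TD_tZ\cdot w+\sigma Q(k,k_t)\Big|\le\lambda\|w\|_0\quad\text{for all }w\in\mV\text{ with }\gamma w=k_t\,.\label{lin2}
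\end{gather}
Then $\E=\|V\|_0^2+|k|_1^2$ satisfies
\[
\E(t)\le C_1\E(0)+C_K\int_0^t(\E+\lambda^2)\,dt'\,,
\]
where $C_1$ depends only on the data and on $\sup_t\|v\|_2$.
\end{lemma}

\begin{proof}
Write $\mL=\mL_b$. Constants in $O(\cdot)$ depend on $K$, and for fields $O(\cdot)$ refers to the $L^2$ norm. Since $b$ is tangent to the boundary, integration by parts gives, for any fields $w,w'$ with the regularity of $V$,
\begin{equation}\label{skew}
\begin{aligned}
(\mL w,w')+(w,\mL w')&=O(\|w\|_0\|w'\|_0)\,,\\
\frac d{dt}(w,w')-(\mD w,w')-(w,\mD w')&=O(\|w\|_0\|w'\|_0)\,.
\end{aligned}
\end{equation}
The first line needs only $w,w'\in H^1$.

\emph{Step 1: the good unknown.} By \eqref{Phiprime}, $F'[k]=F\nabla\zeta+\zeta\cdot\nabla F$. Hence
\[
A'[k]U=(\div\zeta)v-v\cdot\nabla\zeta+(\zeta\cdot\nabla A)U=\curl(v\times\zeta)-A(\zeta\cdot\nabla U)\,.
\]
Also $v\times\zeta=-(Ek)e\times b$, because $v-Jb$ is parallel to $e$. So \eqref{lin1} becomes
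\begin{equation}\label{W}
W:=V+\curl\big((Ek)e\times b\big)=AZ+r-(Ek)\Theta\,,\qquad\Theta=J^{-1}A(e\cdot\nabla U)\,.
\end{equation}
The field $W$ has the same regularity as $V$, and $\|W-V\|_0\le C_1|k|_{0.5}$. By \eqref{coef}, $\Theta$ is bounded in $L^\infty$ and $D_t\Theta$ in $L^3$. Moreover, $\|Ek\|_1+\|Ek_t\|_0\le C\E^{1/2}$. Thus $(Ek)\Theta$ and $D_t((Ek)\Theta)$ are $O(\E^{1/2})$. Solve \eqref{W} for $Z$, and use $F^TA^{-1}=G$ and the boundedness of $D_tA$ and $\nabla b$. This gives $F^TD_tZ=G\mD W+O(\lambda+\E^{1/2})$, and therefore
\begin{equation}\label{Weq}
(\mD W,w)+\sigma Q(k,k_t)=O\big((\lambda+\E^{1/2})\|w\|_0\big)\qquad\text{if }w\in\mV,\ \gamma w=k_t\,.
\end{equation}

\emph{Step 2: the test function.} We cannot take $w=W$, since the normal trace of $W$ jumps with the tangential velocity. To correct it, let $\xi=R_hk$. By \eqref{lift}, $\xi\in L^\infty(H^2)$, $\|\xi\|_1\le C_0|k|_{0.5}$ and $\|\xi\|_{1.5}\le C_0|k|_1$. Differentiating the relations that define $\xi$ gives
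\[
\gamma\xi_t=k_t\,,\qquad(\xi_t,w)=-\int\rho\,G_t\xi\cdot w\quad\text{for }w\in\mV_0\,.
\]
Hence $\xi_t=O(\E^{1/2})$, and $\xi_t\in L^\infty(H^1)$ by Lemma \ref{ell}(a). So $\theta=\mD\xi$ lies in $L^\infty(H^1)$ and is $O(\E^{1/2})$. Next,
\[
w_0:=W-\theta=(V-\xi_t)+\curl\big(((Ek)e-\xi)\times b\big)\in\mV_0\,.
\]
Indeed, both factors of the cross product are tangent to $\Sigma\cup\partial\Omega$, so the product is normal there and its curl is orthogonal to all gradients. Thus $w=W-\mL\xi=\xi_t+w_0$ is allowed in \eqref{Weq}. Insert it, and use \eqref{skew} and the identity $\mD\mL\xi=\mL\theta+\mL_{b_t}\xi$:
\begin{equation}\label{id}
\frac d{dt}\Big[\frac12(W,W)-(W,\mL\xi)+\frac\sigma2Q(k,k)\Big]=-(W,\mL\theta)-(W,\mL_{b_t}\xi)+O(\E+\lambda^2)\,.
\end{equation}

\emph{Step 3: the right side is $O(\E+\lambda^2)$.} First, $\|\mL_{b_t}\xi\|_0\le C\|b_t\|_{1.5}\|\xi\|_{1.5}\le C_K\E^{1/2}$. Next,
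\[
(W,\mL\theta)=(\theta,\mL\theta)+(w_0,\mL\theta)\,,
\]
and $(\theta,\mL\theta)=O(\E)$ by \eqref{skew}. For the last term, recall that $G\xi=\nabla\psi$ in each phase. Since $D_t\nabla\psi=\nabla D_t\psi-(\nabla b)^T\nabla\psi$, we have
\[
G\theta=\nabla\phi+S\xi\,,\qquad\phi=D_t\psi\,,
\]
where the matrix $S$ is built from $G$, $D_tG$ and $\nabla b$ and is bounded in $H^2$. Thus $\nabla\phi\in H^1$ and $\|\nabla\phi\|_0+\|S\xi\|_1\le C_K\E^{1/2}$. It follows that
\[
G\mL\theta=b\cdot\nabla(G\theta)+O(\E^{1/2})=\nabla(b\cdot\nabla\phi)+O(\E^{1/2})\,.
\]
As $w_0\in\mV_0$ is orthogonal to gradients, $(w_0,\mL\theta)=O(\E)$.

\emph{Step 4: coercivity.} We have $\|\mL\xi\|_0\le C\|b\|_2\|\xi\|_1\le C_1|k|_{0.5}$. Use \eqref{garding}, the bound on $W-V$, and the inequality $|k|_{0.5}^2\le\delta|k|_1^2+C_\delta|k|_{-0.5}^2$. They show that the bracket in \eqref{id}, plus a large multiple of $|k|_{-0.5}^2$, is comparable to $\E$, with constants of the type $C_1$. This is where $\sigma>0$ overcomes the Kelvin--Helmholtz term. Since $\frac d{dt}|k|_{-0.5}^2\le C\E$, integrating \eqref{id} completes the proof.
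\end{proof}

\section{$N$-independent estimates}\label{sec:uniform}
Suppose that a solution of \eqref{Nprob} satisfies $\mN\le K$ on $[0,\tau]$. We show that $\mN\le C_0$ there, provided that $\tau$ is small in terms of $K$.

\subsection{The lower-order norms}
The quantities $|h_t|_{2.5}$, $\|v_t\|_{1.5}$ and $\|v_{tt}\|_0$ are at most $C_K$. Integrating in time and interpolating with the bound on $\mN$, we get
\begin{equation}\label{low}
|h-h_0|_{3.5}+\|v-v(0)\|_{2.5}+\|v_t-v_t(0)\|_1\le C_K\tau^{1/3}\le\eps/2\,.
\end{equation}
By Lemma \ref{zero}, $\|v\|_{2.5}+\|v_t\|_1\le C_0$. By \eqref{transport}, $\|\omega\|_2\le C_0e^{C_K\tau}\le C_0$.

\subsection{The twice time-differentiated problem}
We apply Lemma \ref{energy} with $\tilde h=h$ and
\[
(k,V,Z)=(h_{tt},v_{tt},U_{tt})\,.
\]
Lemma \ref{local} provides the required regularity. In addition to \eqref{coef}, we now have $\|(U_{tt},b_{tt})\|_0\le C_K$, because $|h_{ttt}|_{-0.5}\le C\|v_{tt}\|_0$.

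Differentiating $v=AU$ twice gives the identity in \eqref{lin1}, with
\[
r=2A_tU_t+A''(h)[h_t,h_t]\,U\,.
\]
The factors $A_t$ and $A''(h)[h_t,h_t]$ are bounded in $L^\infty$, and their derivatives $D_t$ are bounded in $L^3$. Also $U_t$ and $D_tU$ are bounded in $L^6$, and $D_tU_t$ in $L^2$. So $\|r\|_0+\|D_tr\|_0\le C_K$.

Any $w\in\mV$ with $\gamma w=k_t$ lies in $\mV_N$, so we may use it in the second time derivative of (\ref{Nprob}b). There
\begin{align*}
\partial_t^2(F^TD_tU)-F^TD_tZ&=F^T(2b_t\cdot\nabla U_t+b_{tt}\cdot\nabla U)+2F_t^T(D_tU)_t+F_{tt}^TD_tU\,,\\
\partial_t^2H(h)-H'(h)k&=H''(h)[h_t,h_t]\,.
\end{align*}
The four products in the first line are of the types $L^6L^3$, $L^2L^\infty$, $L^\infty L^2$ and $L^3L^6$, so they are bounded in $L^2$. The second line involves at most one derivative of quadratic forms in $(h_t,\nabla h_t)$. These are bounded in the algebra $H^{1.5}(\Sigma)$, so the second line is bounded in $H^{0.5}(\Sigma)$. Since $|\gamma w|_{-0.5}\le C\|w\|_0$, \eqref{lin2} holds with $\lambda=C_K$.

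Lemmas \ref{energy} and \ref{zero} and Gronwall's inequality now give, for small $\tau$,
\[
\|v_{tt}\|_0^2+|h_{tt}|_1^2\le(C_0+C_K\tau)e^{C_K\tau}\le C_0\,.
\]
By Lemma \ref{recover}, $\mN\le C_*$ on $[0,\tau]$, with $C_*$ independent of $K$ and $N$.

\subsection{Proof of Theorem \ref{main}(i)}
We may assume that $C_*\ge\mN(0)$ for all $N$. Take $K=2C_*$, and let $T$ be a time for which the preceding argument holds whenever $\tau\le T$. Since $\mN$ is continuous, it cannot reach $K$ before time $T$. By \eqref{low}, Lemma \ref{local} can then be applied repeatedly with a fixed step. So the $N$-problem has a solution $(h^N,v^N)$ on $[0,T]$ with $\mN\le C_*$.

By the Arzel\`a--Ascoli theorem, along a subsequence,
\[
h^N\to h\ \text{ in }C([0,T];H^{3.5}(\Sigma))\,,\qquad v^N\to v\ \text{ in }C([0,T];H^{2.5})\cap C^1([0,T];H^1)\,.
\]
The limit satisfies \eqref{kin} and the initial conditions, and $|h|_4+\|v\|_3+\|v_t\|_{1.5}\le C_*$. We can pass to the limit in (\ref{Nprob}b) for each $w\in\bigcup_N\mV_N$. This union is dense in $\mV$, so \eqref{weak} holds. Finally, $\nabla q=-\rho F^TD_tU$ is bounded in $H^{1.5}$, and $H(h)$ is bounded, so $q$ can be chosen in $L^\infty(0,T;H^{2.5})$ with $[q]=\sigma H(h)$. Composing $U$ and $q$ with $\Phi^{-1}$, which is bounded in $H^4$ on each phase, gives a solution of \eqref{Euler}.\qed

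\section{Optimal regularity of the fixed boundary}\label{sec:optimal}
We prove Theorem \ref{main}(iii). The function
\[
f(x)=\sum_{j\ge1}2^{-3.5j}\cos(2^jx)
\]
is $C^3$ and belongs to $H^s_{\rm loc}$ for all $s<3.5$. It is not in $H^{3.5}$ on any interval. Indeed, for a nonzero cutoff $\phi$ and large $j$, the Fourier transform of $\phi f$ has $L^2$ norm comparable to $2^{-3.5j}$ near the frequency $2^j$.

Choose a connected $\Omega$ whose boundary is $C^3$, is of class $H^s$ for all $s<3.5$, and contains the patch
\[
x_3=f(x_1)+f(x_2)\,,\qquad 0<x_1,x_2<1\,.
\]
Let $\Omega^+$ be a small solid ellipsoid that is not a ball, and let $u_0=0$. Suppose that there is a solution. Its vorticity solves $\mD\omega=0$ with zero data, so it vanishes.

Fix a small time at which $u^-\in H^3$. The traces $u_1,u_2,u_3$ of the components of $u^-$ on the patch are continuous, lie in $H^{2.5}_{\rm loc}((0,1)^2)$, and satisfy
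\[
u_3=u_1f'(x_1)+u_2f'(x_2)\,.
\]
For almost every $x_2$, they are in $H^{2.5}_{\rm loc}$ as functions of $x_1$. If $u_1\ne0$ on some square, dividing by $u_1$ shows that $f'\in H^{2.5}$ on an interval, which is false. So $u_1=0$ on the patch. In the same way $u_2=0$, and hence $u_3=0$.

The extension of $u^-$ by zero across the patch is therefore divergence-free and curl-free, and so it is real analytic. As $\Omega^-(t)$ is connected, $u^-=0$. The interface is then at rest, and $u^+$ is a harmonic gradient tangent to the ellipsoid, so $u^+=0$ as well. Thus $p^\pm$ are constant in space, and (\ref{Euler}c) forces the ellipsoid to have constant mean curvature. This is a contradiction.\qed

\section{Uniqueness of solutions}\label{sec:unique}
We prove Theorem \ref{main}(ii). Take two solutions with the same data. Their interfaces are bounded in $H^4$ and continuous in time, so for a short time they are graphs over $\Sigma$ satisfying \eqref{ball}. We obtain pairs $(h,v)$ and $(\tilde h,\tilde v)$ that solve \eqref{kin}--\eqref{weak}. The equation
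\[
U_t=-b\cdot\nabla U-\rho^{-1}F^{-T}\nabla(p\circ\Phi)
\]
bounds $U_t$, and hence $v_t$, in $H^{1.5}$. So both pairs satisfy the assumptions of Section \ref{sec:linear} for some $K$. We apply Lemma \ref{energy} with
\[
(k,V,Z)=(h-\tilde h,\ v-\tilde v,\ U-\tilde U)\,.
\]
Let $j=(Ek,\nabla Ek)$. Then
\[
\|j\|_{L^3}+\|Z\|_0+\|b-\tilde b\|_0\le C_K\E^{1/2}\,,
\]
while $j$ and $D_tj$ are bounded in $L^\infty$, and $D_tU$ and $D_tZ$ in $L^6$.

The identity in \eqref{lin1} holds with
\[
r=\big(A-\tilde A-A'(h)[k]\big)U-(A-\tilde A)Z\,.
\]
By Taylor's formula, the first matrix is quadratic in $j$ and the second is linear in $j$, with coefficients that are bounded together with their derivatives $D_t$. Every term of $r$ and of $D_tr$ therefore keeps an undifferentiated factor $j$ or $Z$, and
\[
\|r\|_0+\|D_tr\|_0\le C_K(\|j\|_{L^3}+\|Z\|_0)\le C_K\E^{1/2}\,.
\]
Next, subtract the two equations \eqref{weak}, which have the same test functions. We have $\la H(h)-H(\tilde h),f\ra=Q(k,f)$ and
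\[
F^TD_tU-\tilde F^T\tilde D_t\tilde U-F^TD_tZ=F^T\big((b-\tilde b)\cdot\nabla\tilde U\big)+(F-\tilde F)^T\tilde D_t\tilde U\,.
\]
The right side has $L^2$ norm at most $C_K(\|b-\tilde b\|_0+\|j\|_{L^3})$. Thus \eqref{lin1} and \eqref{lin2} hold with $\lambda=C_K\E^{1/2}$. Since $\E(0)=0$, Lemma \ref{energy} and Gronwall's inequality give $\E=0$ for a short time.

If the two solutions agree on $[0,t_0)$, then by weak continuity they have the same data at $t_0$, with $\Gamma(t_0)$ of class $H^4$ and $u(t_0)\in H^3$. The argument can be restarted there, so they agree for as long as both exist.\qed

\end{document}
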